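\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\def\B{\mathcal B}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\T{\mathcal T}
\def\calU{\mathcal U}
\def\calW{\mathcal W}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\Lie{\mathcal L}
\def\Eigen{\mathscr E}
\def\J{\mathscr J}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\a{\mathfrak a}
\def\A{\mathfrak A}
\def\m{\mathfrak m}
\def\Dee{\mathrm D}
\def\inner{\mathbf i}
\def\set#1{\{#1\}}

\begin{document}

\title[A Lefschetz formula by way of Fourier series]{The Lefschetz formula for a singular foliation by way of Fourier series}
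\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartmann and Mendoza proved an Atiyah-Bott formula for complexes of sections that are parallel along a Killing field on a closed manifold. It expresses the Lefschetz number as a sum over the orbit closures preserved by the underlying map. We give a short proof under the same hypotheses. The trace is regularized by a power of a resolvent and written in local Fourier bases. Transversality and a commutator estimate make the terms decay rapidly, uniformly in the regularization, and Fourier inversion then produces the local contributions. No heat kernels, wave front sets or slices enter the proof of the formula.
\end{abstract}

\maketitle

\section{Introduction}

The fixed point theorem of Atiyah and Bott \cite{AB} computes the Lefschetz number of a geometric endomorphism of an elliptic complex from data at the fixed points. Its analytic proofs regularize a trace and then examine the regularization near the diagonal, using pseudodifferential operators in \cite{AB}, the heat kernel in Kotake \cite{Ko}, and a parametrix in Toledo \cite{To}. Versions with symmetry include that of Zeggar \cite{Ze} for the basic cohomology of a Riemannian foliation, and that of Ramacher \cite{Ra} for Lefschetz numbers averaged over a compact group.

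Our subject is the version of Hartmann and Mendoza \cite{HM}, in which fixed points are replaced by fixed orbits of a torus. Their proof determines the wave front set of an averaged pull-back operator, takes a limit of heat kernels in H\"ormander's topology, exchanges the heat kernel for a second mollifier, and evaluates the new limit in coordinates adapted to a slice. The proof given here uses one regularization and never looks at its kernel. From outside it needs only the spectral theorem and Sobolev estimates for an elliptic operator, and the fact that the isometries of a closed manifold form a compact Lie group. No result of \cite{HM} is assumed.

\medskip
We keep the setting and most of the notation of \cite{HM}. Let $\N$ be a closed $n$-manifold and $\T$ a nowhere vanishing real vector field whose flow $\a_t$ preserves a Riemannian metric and a smooth positive density $\m$. The closure of the flow in the isometry group is a torus $G$. Its elements act by maps $\a_g$, and $\B$ is its space of orbits.

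Let $E^0,\dots,E^m$ be Hermitian vector bundles with Hermitian connections whose curvatures are annihilated by the interior product $\inner_\T$. On each of them the operator $\Lie_\T=\nabla_\T$ is formally skew-adjoint. Put
\begin{equation*}
C^\infty(\B;\E^q)=\set{u\in C^\infty(\N;E^q):\Lie_\T u=0}.
\end{equation*}
Let $\Dee_q:C^\infty(\N;E^q)\to C^\infty(\N;E^{q+1})$ be first order differential operators commuting with $\Lie_\T$. Two assumptions on them are in force throughout. Their restrictions
\begin{equation}\label{Complex}
C^\infty(\B;\E^0)\xrightarrow{\D_0}C^\infty(\B;\E^1)\xrightarrow{\D_1}\cdots\xrightarrow{\D_{m-1}}C^\infty(\B;\E^m)
\end{equation}
form a complex, and the second order operators
\begin{equation*}
P_q=\Dee_q^\star\Dee_q+\Dee_{q-1}\Dee_{q-1}^\star-\Lie_\T^2
\end{equation*}
are elliptic, where $\star$ is the formal adjoint. Write $\A^q_t:E^q\to E^q$ for parallel transport along the flow.

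\begin{proposition}\label{Groups}
The closure of $\set{\A^q_t:t\in\R}$ is a torus $\hat G^q$ acting smoothly on $E^q$ by unitary morphisms $\A^q_g$. These cover the action of $G$ through a surjective homomorphism $\wp^q:\hat G^q\to G$.
\end{proposition}

\begin{proposition}\label{Hodge}
The cohomology of \eqref{Complex} has finite dimension.
\end{proposition}

These are proved in Sections \ref{sActions} and \ref{sTraces}. For $g\in\hat G^q$ we shorten $\a_{\wp^q(g)}$ to $\a_g$. The invariant probability measure of a compact group or homogeneous space $H$ is denoted $\mu_H$. The averaging operator is
\begin{equation*}
(\Av^q u)(p)=\int_{\hat G^q}\A^q_g\,u(\a_{g^{-1}}p)\,d\mu_{\hat G^q}(g).
\end{equation*}

\medskip
A geometric endomorphism consists of a smooth map $f:\N\to\N$ with $f_*\T=\T$ and smooth bundle morphisms $\phi^q:f^*E^q\to E^q$ such that
\begin{equation*}
\A^q_t\circ\phi^q(p)=\phi^q(\a_tp)\circ\A^q_t,
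\end{equation*}
and such that the operators $(\Phi^qu)(p)=\phi^q(p)u(f(p))$ restrict to a cochain map of \eqref{Complex}. With $\pmb\Phi^q$ the induced maps in cohomology, the Lefschetz number is
\begin{equation*}
L_{f,\phi}=\sum_{q=0}^m(-1)^q\tr\pmb\Phi^q.
\end{equation*}

The hypothesis on $f$ is that
\begin{equation}\label{Transversality}
\iota_f:\N\times G\to\N\times\N,\ \ \iota_f(p,g)=(\a_gp,f(p)),\ \text{ is transverse to the diagonal.}
\end{equation}
In the language of \cite{HM}, the conormal sets of $\iota_f$ and of the diagonal embedding $\iota_\Delta$ share no nonzero covector. Let $\Fix(\pmb f)$ be the set of orbits $\Y\in\B$ with $f(\Y)=\Y$. Since $f$ commutes with the abelian group $G$, it agrees on each such orbit with an element of $G$.

\begin{proposition}\label{Simple}
Condition \eqref{Transversality} is equivalent to the invertibility of $(\a_g\circ f)^*-I$ on the conormal bundle $N^*\Y$ whenever $\Y\in\Fix(\pmb f)$ and $\a_g\circ f$ is the identity on $\Y$. It implies that $\Fix(\pmb f)$ is finite.
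\end{proposition}

The proof is in Section \ref{sTransversality}. The main result of \cite{HM} has an abstract form and an explicit one.

\begin{theorem}[Hartmann-Mendoza]\label{TheoremA}
Assume \eqref{Transversality}, and let $K^q$ be the Schwartz kernel of $\Phi^q\circ\Av^q$ relative to $\m$. Then $\iota_\Delta^*K^q$ is defined, has order $0$, and is supported in the union of the orbits in $\Fix(\pmb f)$. If $\mathcal I^q$ is the identity section of $E^{q,*}\otimes E^q$, then
\begin{equation*}
L_{f,\phi}=\sum_{q=0}^m(-1)^q\langle\iota_\Delta^*K^q,\mathcal I^q\rangle.
\end{equation*}
\end{theorem}

For $\Y\in\Fix(\pmb f)$ choose $p_\Y\in\Y$, and $g^q_\Y\in\hat G^q$ such that $\a_{g^q_\Y}\circ f$ is the identity on $\Y$. Let $\J^q_\Y\subset\hat G^q$ be the common stabilizer of the points of $\Y$.

\begin{theorem}[Hartmann-Mendoza]\label{TheoremB}
Assume \eqref{Transversality}. Then
\begin{equation*}
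L_{f,\phi}=\sum_{\Y\in\Fix(\pmb f)}\sum_{q=0}^m(-1)^q\int_{\J^q_\Y}
\frac{\tr\big(\phi^q(p_\Y)\circ\A^q_{h(g^q_\Y)^{-1}}\big)}
{\big|\det\big[(\a_{g^q_\Y h^{-1}}\circ f)^*\big|_{N^*_{p_\Y}\Y}-I\big]\big|}\,d\mu_{\J^q_\Y}(h).
\end{equation*}
\end{theorem}

In \cite{HM} each integral carries a factor $\hat\mu(\hat G^q_\Y)/\mathfrak k^q_\Y$. There $\hat G^q_\Y\subset\hat G^q$ is a subtorus whose Lie algebra is complementary to that of $\J^q_\Y$, and $\mathfrak k^q_\Y=\#(\J^q_\Y\cap\hat G^q_\Y)$ is the degree of the covering $\hat G^q_\Y\to\Y$. The Haar measure $\hat\mu$ on $\hat G^q_\Y$ is the one that makes the product map $\J^q_\Y\times\hat G^q_\Y\to\hat G^q$ locally measure preserving. That map is also a covering of degree $\mathfrak k^q_\Y$, so comparing total masses shows that the factor equals $1$. The two formulas are therefore the same.

\medskip
Theorem \ref{TheoremB} is proved in Section \ref{sLimit}. Theorem \ref{TheoremA} is not needed for it and is deduced afterwards, in Section \ref{sDiagonal}. We never use that $\T$ has no zeros, so the argument includes, for $\T=0$, the Atiyah-Bott theorem for first order complexes.

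Several ideas are borrowed. The cancellation of the nonzero eigenvalues is classical, see \cite{AB,Ko}. The operators $P_q$, the construction of $\hat G^q$ from an invariant metric, and the insertion of $\Av^q$ in the trace come from \cite{HM}. The view of the trace of a family of pull-backs as an integral over its manifold of fixed points is that of Guillemin and Sternberg \cite[Ch.~VI]{GS}. Controlling an operator through iterated commutators goes back to Beals \cite{Be} and Coifman and Meyer \cite{CM}; see Turunen \cite{Tu} for its use with Fourier series. What this paper adds is the combination of the last two ideas, which reduces the limit of the regularized trace to dominated convergence of a Fourier series.

\section{A model on the torus}

The mechanism is already visible in the following example, which is not used later. Let $\N=\R^n/2\pi\mathbb Z^n$, with coordinates $(y,t)\in\R^{n-1}\times\R$ and $\T=\partial_t$. Let $E^q$ consist of the $q$-forms in the $dy^j$, and let $\Dee_q=d_y$. Take $f(y,t)=(My,t)$, where $M$ is an integer matrix with $\det(I-M)\ne0$, and $\Phi^q=f^*$.

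The operator $\Phi^q\circ\Av^q$ kills the frequency $(\xi,\tau)$ if $\tau\ne0$, and moves $(\xi,0)$ to $(M^{\mathsf T}\xi,0)$. In general it is not even compact. Still, its diagonal entries in the Fourier basis vanish except at frequency zero, where their sum is $\tr\bigwedge^qM$. The alternating sum over $q$ is $\det(I-M)=L_{f,\phi}$. On the other side of Theorem \ref{TheoremB} there are $|\det(I-M)|$ fixed orbits, each contributing the sign of $\det(I-M)$. In the general case transversality will make the diagonal entries decay rapidly instead of vanish.

\section{Actions and averages}\label{sActions}

When only one degree is involved we omit the index $q$.

\begin{proof}[Proof of Proposition \ref{Groups}]
On the unitary frame bundle of $E$, parallel transport is the flow of the horizontal lift $\hat\T$ of $\T$. Let $\omega$ and $\Omega$ be the connection and curvature forms. Since $\omega(\hat\T)=0$, the Lie derivative of $\omega$ along $\hat\T$ is $\inner_{\hat\T}d\omega=\inner_{\hat\T}\Omega=0$. So the flow preserves the Riemannian metric obtained by adding $|\omega|^2$ to the pull-back of the metric of $\N$. The isometries of a closed Riemannian manifold form, in the compact-open topology, a compact Lie group acting smoothly \cite{MS}. Hence the closure of the flow is a torus. Its elements commute with the structure group, so they are unitary morphisms of $E$. They cover elements of $G$, and the image in $G$ is compact and dense.
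\end{proof}

By continuity, $\hat G$ preserves $\m$, commutes with $f$, and satisfies $\A_g\phi(p)=\phi(\a_gp)\A_g$. A smooth section with $\Lie_\T u=0$ is invariant under the $\A_t$, hence under $\hat G$. Also, $\Av u$ does not change when an arbitrary $u$ is transported by $\A_t$, and we may differentiate in $t$. Thus
\begin{equation}\label{AvFacts}
\Av u=u\ \text{ if }\Lie_\T u=0,\qquad \Av\circ\Lie_\T=0.
\end{equation}

Let $S=\Phi\circ\Av$. Then
\begin{equation}\label{DefS}
\begin{gathered}
(Su)(p)=\int_{\hat G}\psi(p,g)\,u(\gamma(p,g))\,d\mu_{\hat G}(g),\\
\gamma(p,g)=\a_{g^{-1}}f(p),\qquad \psi(p,g)=\phi(p)\circ\A_g:E_{\gamma(p,g)}\to E_p.
\end{gathered}
\end{equation}
In particular $S$ is bounded on $C^0(\N;E)$.

\section{Cohomology and traces}\label{sTraces}

Each $P=P_q$ is elliptic, formally selfadjoint and non-negative. We use the following standard consequences \cite[Ch.~III, \S5]{LM}. The space $L^2$ is the orthogonal sum of the eigenspaces of $P$, which are finite-dimensional and consist of smooth sections. There is an orthogonal splitting $C^\infty=\ker P\oplus P(C^\infty)$. For $s>0$, the operator $(I+sP)^k$ is an isomorphism from the Sobolev space $\mathrm H^{2k}$ onto $L^2$.

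Being skew-adjoint, $\Lie_\T$ commutes with $\Dee^\star$ as well as with $\Dee$, hence with $P$. So $\Dee^\star$ restricts to an adjoint $\D^\star$ of $\D$ on the spaces of \eqref{Complex}. On these spaces $\D^2=0$, $(\D^\star)^2=0$ and $P=\D\D^\star+\D^\star\D$, so $P$ commutes with $\D$ and $\D^\star$. Both operators therefore preserve the graded space with components
\begin{equation*}
\Eigen^q_\lambda=\ker(P_q-\lambda)\cap\ker\Lie_\T.
\end{equation*}
It follows that the orthogonal projections $\Pi_\lambda:C^\infty(\B;\E^q)\to\Eigen^q_\lambda$ form a cochain map.

\begin{proof}[Proof of Proposition \ref{Hodge}]
The kernel of $P$ is the common kernel of $\Dee$, $\Dee^\star$ and $\Lie_\T$, so it equals $\Eigen_0$. Let $u$ be a cocycle of \eqref{Complex} and write $u=\Pi_0u+Pv$ with $v$ smooth. From $P\Lie_\T v=0$ we get $\Lie_\T^2v=0$, hence $\Lie_\T v=0$. Then $P\D v=\D Pv=0$, so $\D^\star\D v=0$ and $u=\Pi_0u+\D\D^\star v$. Since $\Eigen^q_0$ consists of cocycles and is orthogonal to the coboundaries, $\Pi_0$ identifies the cohomology in degree $q$ with $\Eigen^q_0$.
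\end{proof}

Our regularization is
\begin{equation*}
R^q_s=(I+sP_q)^{-2n},\qquad 0<s\le1.
\end{equation*}

\begin{proposition}\label{Alternating}
The operators $S^qR^q_s$ are of trace class on $L^2(\N;E^q)$, and
\begin{equation*}
L_{f,\phi}=\sum_{q=0}^m(-1)^q\Tr(S^qR^q_s).
\end{equation*}
\end{proposition}

\begin{proof}
A bounded operator $A:L^2\to C^0$ is Hilbert-Schmidt on $L^2$, because Bessel's inequality bounds $\sum_j|(Au_j)(p)|^2$ uniformly in $p$ for an orthonormal basis $\set{u_j}$. By Sobolev's embedding this applies to $(I+sP)^{-n}$ and to $S(I+sP)^{-n}$. So $SR_s$ is of trace class. Computing in a basis of joint eigensections of $P_q$ and $\Lie_\T$, and using \eqref{AvFacts}, we find
\begin{equation*}
\Tr(S^qR^q_s)=\sum_\lambda(1+s\lambda)^{-2n}\tr\big(\Pi_\lambda\Phi^q|_{\Eigen^q_\lambda}\big).
\end{equation*}
For $\lambda>0$ the finite-dimensional complex $\Eigen_\lambda$ is contracted by $\D^\star/\lambda$, so the traces of its endomorphism $\Pi_\lambda\Phi$ have alternating sum zero. The term with $\lambda=0$ is $\tr\pmb\Phi^q$.
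\end{proof}

\section{The manifold of fixed points}\label{sTransversality}

Consider the compact set
\begin{equation*}
\Z=\set{(p,g)\in\N\times\hat G:\gamma(p,g)=p}.
\end{equation*}
It is the disjoint union over $\Y\in\Fix(\pmb f)$ of the manifolds $\Z_\Y=\Y\times\J_\Y g_\Y^{-1}$. Since $\Y\cong\hat G/\J_\Y$, all of them have dimension $\dim\hat G$, whatever the dimension of $\Y$.

Given a chart $x:\calU\to\R^n$ of $\N$, put
\begin{equation*}
\calW=\set{(p,g):p\in\calU,\ \gamma(p,g)\in\calU},\qquad z(p,g)=x(\gamma(p,g))-x(p).
\end{equation*}
The zero set of $z:\calW\to\R^n$ is $\Z\cap\calW$.

Let $(p,g)\in\Z_\Y\cap\calW$. Denote by $\mathfrak g$ and $\mathfrak j$ the Lie algebras of $\hat G$ and $\J_\Y$, and by $\kappa:\mathfrak g\to T_p\Y$ the infinitesimal action, which is onto with kernel $\mathfrak j$. The map $\gamma_g=\a_{g^{-1}}\circ f$ is the identity on $\Y$. At $(p,g)$ we have $dz=dx\circ\Lambda$, where
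\begin{equation*}
\Lambda:T_p\N\oplus\mathfrak g\to T_p\N,\qquad \Lambda(v,w)=(d\gamma_g-I)v-\kappa w.
\end{equation*}
Choose complements $T_p\N=V\oplus T_p\Y$ and $\mathfrak g=\mathfrak c\oplus\mathfrak j$. Then $\Lambda$ vanishes on $T_p\Y\oplus\mathfrak j$, the tangent space of $\Z_\Y$, and on the remaining summands it is
\begin{equation}\label{Matrix}
\begin{pmatrix}\Theta-I&0\\ *&-\kappa\end{pmatrix}:V\oplus\mathfrak c\to V\oplus T_p\Y.
\end{equation}
Here $\kappa:\mathfrak c\to T_p\Y$ is an isomorphism, and $\Theta=\Theta(p,g)$ is the map induced by $d\gamma_g$ on $V\cong T_p\N/T_p\Y$. The transpose of $\Theta$ is $\gamma_g^*|_{N^*_p\Y}$.

\begin{proof}[Proof of Proposition \ref{Simple}]
As $\wp$ is a surjective submersion, we may replace $G$ by $\hat G$ in \eqref{Transversality}. The preimage of the diagonal is then $\Z$, and at a point of $\Z$ the differentials of the two components of $\iota_f$ differ by $d\a_g\circ\Lambda$. So \eqref{Transversality} says that $\Lambda$ is always onto. By \eqref{Matrix}, this says that $\Theta-I$ is always invertible. In that case $\Z$ is a compact manifold of dimension $\dim\hat G$. The $\Z_\Y$ then form a disjoint open cover of $\Z$, so they are finite in number.
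\end{proof}

Assume \eqref{Transversality} from now on. Dividing $\m\otimes\mu_{\hat G}$ by $\Lambda^*\m$ gives a density $\nu$ on $\Z$. To compute it, write $\m=\sigma\otimes\mu_\Y$ on $V\oplus T_p\Y$. Integrating over $\hat G$ coset by coset shows that $\mu_{\hat G}=\kappa^*\mu_\Y\otimes\mu_{\J_\Y}$ on $\mathfrak c\oplus\mathfrak j$. By \eqref{Matrix}, $\Lambda^*\m=|\det(\Theta-I)|\,\sigma\otimes\kappa^*\mu_\Y$ on $V\oplus\mathfrak c$. Therefore
\begin{equation}\label{Density}
\nu=\frac{\mu_\Y\otimes\mu_{\J_\Y}}{|\det(\Theta-I)|}\quad\text{on }\Z_\Y\cong\Y\times\J_\Y.
\end{equation}

Call a chart \emph{admissible} if $x(\calU)\subset(-1,1)^n$, $\m=|dx|$, the bundle $E$ has an orthonormal frame $\eta_1,\dots,\eta_r$ over $\calU$, and $z$ is a submersion on all of $\calW$ (which may be empty). Every $p_0\in\N$ lies in an admissible chart. Indeed, we get $\m=|dx|$ on replacing $x^1$ by a primitive in $x^1$ of $\m/|dx|$. The other conditions hold after centering at $p_0$ and shrinking $\calU$. If the last one failed for arbitrarily small $\calU$, there would be critical points $(p_k,g_k)$ of $z$ with $p_k\to p_0$ and $\gamma(p_k,g_k)\to p_0$. A subsequence would converge to a critical point in $\Z$, and there is none.

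As usual, a subset of $C_c^\infty$ is bounded if its elements are supported in one compact set and each of their derivatives is uniformly bounded.

\begin{lemma}\label{Inversion}
In an admissible chart, for $a\in C_c^\infty(\calW)$ and $\xi\in\mathbb Z^n$, let
\begin{equation*}
c_\xi(a)=(2\pi)^{-n}\int_\calW e^{i\xi\cdot z}a\,d\m\,d\mu_{\hat G}.
\end{equation*}
Then $c_\xi(a)$ decreases rapidly in $\xi$, uniformly for $a$ in a bounded set, and
\begin{equation*}
\sum_\xi c_\xi(a)=\int_\Z a\,d\nu.
\end{equation*}
\end{lemma}

\begin{proof}
Locally on $\calW$ the components of $z$ are part of a coordinate system. By Fubini's theorem, the image under $z$ of the measure $a\,\m\otimes\mu_{\hat G}$ has a density $z_*a\in C_c^\infty((-2,2)^n)$, obtained by integration over the fibers. The map $z_*$ preserves bounded sets, and
\begin{equation}\label{AtZero}
(z_*a)(0)=\int_\Z a\,d\nu.
\end{equation}
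The $c_{-\xi}(a)$ are the Fourier coefficients of $z_*a$ as a smooth function on $\R^n/2\pi\mathbb Z^n$. Both assertions follow.
\end{proof}

\section{Commutators and the limit}\label{sLimit}

Let $\mathfrak X$ be the space of differential operators on $E$ of the form $\nabla_Y+b$, with $Y$ a vector field and $b$ a bundle endomorphism. Their first order symbols are scalar, so taking the commutator with an element of $\mathfrak X$ does not raise the order of a differential operator.

\begin{lemma}\label{Commutators}
For $\chi\in C^\infty(\N)$ and $X_1,\dots,X_k\in\mathfrak X$, $k\ge0$, the operator
\begin{equation*}
[X_1,[X_2,\dots,[X_k,R_s\chi]\dots]]
\end{equation*}
is bounded in $L^2$, uniformly for $0<s\le1$.
\end{lemma}

\begin{proof}
Let $\rho_s=(I+sP)^{-1}$. Both $\rho_s$ and $s(I+P)\rho_s$ have norm at most $1$. Hence $s\rho_s:L^2\to\mathrm H^2$ is uniformly bounded, and so is $sQ\rho_s:L^2\to L^2$ for each differential operator $Q$ of order at most $2$. For $X\in\mathfrak X$ we have, on smooth sections,
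\begin{equation*}
[X,\rho_s]=-\rho_s\big(s[X,P]\rho_s\big),\qquad
[X,sQ\rho_s]=s[X,Q]\rho_s-(sQ\rho_s)\big(s[X,P]\rho_s\big),
\end{equation*}
and $[X,\chi]$ is a smooth function. So the algebra generated by the smooth functions and the families $\rho_s$ and $sQ\rho_s$ is stable under $[X,\cdot\,]$. It consists of uniformly bounded families and contains $R_s\chi$.
\end{proof}

All we need to know about $R_s$ is that it preserves the shape of a plane wave.

\begin{lemma}\label{Waves}
Fix an admissible chart, $\chi\in C_c^\infty(\calU)$, and an element $\eta$ of the frame. For $0<s\le1$ and $\xi\in\mathbb Z^n$,
\begin{equation*}
R_s(\chi e^{i\xi\cdot x}\eta)=e^{i\xi\cdot x}b_{s,\xi}+b'_{s,\xi},
\end{equation*}
where the $b_{s,\xi}$ form a bounded subset of $C_c^\infty(\calU;E)$, and $\sup_\N|b'_{s,\xi}|$ decreases rapidly in $\xi$, uniformly in $s$.
\end{lemma}

\begin{proof}
Take $\vartheta\in C_c^\infty(\calU)$ equal to $1$ near $\supp\chi$. Put $w=\vartheta e^{i\xi\cdot x}\eta$ and $u=R_s(\chi w)$, and define
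\begin{equation*}
b_{s,\xi}=e^{-i\xi\cdot x}\vartheta u,\qquad b'_{s,\xi}=(1-\vartheta)u.
\end{equation*}
Suppose that $X\in\mathfrak X$ agrees near $\supp\chi$ with $v\cdot\partial_x$, acting on components in the frame, for some constant $v\in\R^n$. If an operator $A$ annihilates the sections that vanish near $\supp\chi$, then so does $[X,A]$, and
\begin{equation*}
(X-iv\cdot\xi)Aw=[X,A]w.
\end{equation*}
Iterate this, starting with $A=R_s\chi$. For any such pairs $(X_j,v_j)$, Lemma \ref{Commutators} gives
\begin{equation}\label{Key}
\|(X_1-iv_1\cdot\xi)\cdots(X_k-iv_k\cdot\xi)u\|_{L^2}\le C,
\end{equation}
with $C$ independent of $s$ and $\xi$.

First let the $X_j$ be coordinate derivatives near $\supp\vartheta$. Then \eqref{Key} bounds each derivative of $e^{-i\xi\cdot x}u$ in $L^2(\supp\vartheta)$, so $b_{s,\xi}$ is bounded in every Sobolev norm.

Next, $\supp(1-\vartheta)$ is disjoint from $\supp\chi$, so near it we may prescribe $X_j$ independently of $v_j$. Each factor in \eqref{Key} can thus be made equal there to any $\nabla_Y$ (with $v_j=0$) or to any component of $i\xi$ (with $X_j=0$ there). Hence $\xi^\alpha b'_{s,\xi}$ is bounded in every Sobolev norm, for every multi-index $\alpha$. Sobolev's embedding completes the proof.
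\end{proof}

\begin{proposition}\label{TheLimit}
$\displaystyle\lim_{s\to0^+}\Tr(SR_s)=\int_\Z\tr\psi\,d\nu$.
\end{proposition}

\begin{proof}
Choose finitely many real smooth functions $\chi_j$, each supported in an admissible chart, with $\sum\chi_j^2=1$. Then $\Tr(SR_s)=\sum_j\Tr(\chi_jSR_s\chi_j)$. Fix $\chi=\chi_j$. Through the chart and the frame, $\chi SR_s\chi$ is an operator on $L^2((-\pi,\pi)^n;\C^r)$, and $\psi$ is a matrix function on $\calW$. In the Fourier basis,
\begin{equation}\label{Series}
\Tr(\chi SR_s\chi)=\sum_{\ell=1}^r\sum_{\xi\in\mathbb Z^n}(2\pi)^{-n}\big(SR_s(\chi e^{i\xi\cdot x}\eta_\ell),\,\chi e^{i\xi\cdot x}\eta_\ell\big).
\end{equation}

Split each term by Lemma \ref{Waves}. The part containing $b'_{s,\xi}$ decreases rapidly in $\xi$, uniformly in $s$, because $S$ is bounded on $C^0$. By \eqref{DefS} the other part is $c_\xi(a_{s,\xi})$, where $a_{s,\xi}(p,g)$ is the $\ell$-th component of
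\begin{equation*}
\chi(p)\,\psi(p,g)\,b_{s,\xi}(\gamma(p,g)).
\end{equation*}
These functions form a bounded subset of $C_c^\infty(\calW)$. By Lemma \ref{Inversion}, this part also decreases rapidly in $\xi$, uniformly in $s$.

We may therefore let $s\to0^+$ in \eqref{Series} term by term. For smooth $u$ we have $R_su\to u$ in $C^0$, since $R_s\to I$ strongly in $L^2$ and $R_s$ commutes with $(I+P)^n$. Using Lemma \ref{Inversion} again,
\begin{equation*}
\lim_{s\to0^+}\Tr(\chi SR_s\chi)=\sum_{\ell,\xi}c_\xi\big(\chi\cdot(\chi\circ\gamma)\,\psi_{\ell\ell}\big)=\int_\Z\chi^2\tr\psi\,d\nu.
\end{equation*}
Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremB}]
By Propositions \ref{Alternating} and \ref{TheLimit},
\begin{equation}\label{Intrinsic}
L_{f,\phi}=\sum_{q=0}^m(-1)^q\int_{\Z^q}\tr\psi^q\,d\nu^q.
\end{equation}
By \eqref{Density}, in each degree the part of the integral over $\Z_\Y$ is
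\begin{equation*}
\int_\Y\int_{\J_\Y}\frac{\tr\psi(p,hg_\Y^{-1})}{|\det(\Theta(p,hg_\Y^{-1})-I)|}\,d\mu_{\J_\Y}(h)\,d\mu_\Y(p).
\end{equation*}
Replacing $p$ by $\a_gp$ conjugates $\psi$ by $\A_g$ and $\Theta$ by $d\a_g$, so the integrand does not depend on $p$. At $p=p_\Y$ it is the integrand of the theorem, and $\mu_\Y(\Y)=1$.
\end{proof}

\section{Restriction to the diagonal}\label{sDiagonal}

The pull-back in Theorem \ref{TheoremA} is meant in H\"ormander's sense. A distribution can be restricted to a submanifold whose conormal bundle misses its wave front set. For a compactly supported distribution in a chart, the restriction is the limit of the restrictions of its convolutions with a standard mollifier \cite[Theorem 8.2.4 and the proof of Theorem 8.2.3]{Ho}.

\begin{proof}[Proof of Theorem \ref{TheoremA}]
Take an admissible chart and a smooth section $w$ of $E^*\boxtimes E$ with compact support in $\calU\times\calU$. Let $wK$ be the scalar distribution obtained by contracting $w$ with $K$. On $\calU\times\calU$ use the coordinates $(x,z)=(x(p),x(p')-x(p))$, with dual variables $(\zeta,\xi)$. By \eqref{DefS}, $wK$ is the image of $a\,\m\otimes\mu_{\hat G}$ under $(x,z):\calW\to\R^{2n}$, where
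\begin{equation*}
a(p,g)=\langle\psi(p,g),w(p,\gamma(p,g))\rangle,\qquad a\in C_c^\infty(\calW).
\end{equation*}
Its Fourier transform is $\int_\calW e^{-i(\zeta\cdot x+\xi\cdot z)}a\,d\m\,d\mu_{\hat G}$. Since $z$ is a submersion, there is $\delta>0$ such that the differential of the phase has norm at least $\delta|\xi|$ on $\supp a$ when $|\zeta|\le\delta|\xi|$. Integration by parts gives rapid decrease in this cone. The conormal bundle of the diagonal is $\set{z=0,\ \zeta=0}$, so $\iota_\Delta^*K$ is defined.

Let $\beta_\varepsilon$ be a standard mollifier on $\R^n$. The convolution of $wK$ with $\beta_\varepsilon(x)\beta_\varepsilon(z)$ has integral $(\beta_\varepsilon*z_*a)(0)$ over $\set{z=0}$. Letting $\varepsilon\to0$ and using \eqref{AtZero}, we obtain
\begin{equation*}
\langle\iota_\Delta^*K,\iota_\Delta^*w\rangle=\int_\Z\langle\psi(p,g),w(p,p)\rangle\,d\nu(p,g).
\end{equation*}
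Thus $\iota_\Delta^*K$ is the image of the measure $\psi\,\nu$ under the projection $\Z\to\N$. It has order $0$ and is supported on the fixed orbits. Its pairing with $\mathcal I$ is $\int_\Z\tr\psi\,d\nu$, so the asserted formula is \eqref{Intrinsic}.
\end{proof}

\end{document}
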